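\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Df}{\mathcal{D}_f}
\newcommand{\cut}{\operatorname{cut}}

\title{A short proof of the complexity bounds for smooth words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Smooth words over an alphabet $\{a,b\}$ of positive integers model the factors of the Oldenburger-Kolakoski sequence and of its relatives. Cassaigne and Henry proved that their complexity is $\Omega(n^\rho)$, where $\rho=\log(a+b)/\log((a+b)/2)$, and that it is $\Theta(n^\rho)$ when $a$ and $b$ are even. We give a short self-contained proof of this theorem, which counts left special words directly and needs no description of the bispecial words. We also give short proofs of their bounds over odd and mixed alphabets, and of their theorem that smooth words are the factors of smooth sequences. As a by-product, the conjectured estimate $\Theta(n^\rho)$ turns out to be false whenever $a$ and $b$ are odd.
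\end{abstract}

\section*{Introduction}

The Oldenburger-Kolakoski sequence \cite{Oldenburger,Kolakoski}
$$22\;11\;2\;1\;22\;1\;22\;11\;2\;11\;22\dots$$
lists the lengths of its own runs. Its factors are poorly understood, but they all belong to the computable language of \textit{smooth words}. Dekking \cite{Dekking} introduced this language and predicted that it has $\Theta(n^{\log 3/\log(3/2)})$ words of length $n$. Weakley \cite{Weakley}, and then Huang and Weakley \cite{HW}, approached the problem through the words that have several smooth extensions. Sing \cite{Sing} formulated the prediction over every alphabet $\{a,b\}$, with the exponent $\rho=\log(a+b)/\log((a+b)/2)$.

Cassaigne and Henry \cite{CH} recently established the predicted lower bound over every alphabet, and the matching upper bound when $a$ and $b$ are even. They compute the second difference of the complexity with the formula of \cite{Cassaigne}, in which strong bispecial words count positively and weak ones negatively. They must therefore find all bispecial words and their types, arrange the strong and weak ones in five trees, and compare the trees to control the negative terms. A convexity argument and the study of an auxiliary real function then give the lower bound.

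We work with the first difference instead. It is the number of left special words, so there is no negative term and any family of such words gives a lower bound. One of the five trees provides, for each $k$, a family of $2^k$ left special words whose mean length is less than $4\left(\frac{a+b}{2}\right)^k$. At least half of them are at most twice as long as this. None is a prefix of another, and each extends to left special words of every greater length. This already proves the lower bound. The paper contains the following.
\begin{itemize}
\item Theorem \ref{language}, which identifies smooth words with the factors of smooth sequences, is proved by a single induction, without the auxiliary r-smooth words of \cite{CH}.
\item Theorem \ref{lower}, the lower bound, is proved as just described.
\item Theorem \ref{upper} gives the three upper bounds of \cite{CH}, the first in a sharper form. Over odd alphabets, one scalar identity replaces the matrices, the identification of the shortest words and the Perron-Frobenius theorem.
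\item Theorem \ref{false} deduces from the same identity that Sing's conjecture fails over every odd alphabet. To our knowledge this is new; the conjecture is still stated for all alphabets in \cite{CH2}.
\end{itemize}

Several ingredients are borrowed, although we prove everything we use. Deriving left special smooth words goes back to Weakley \cite{Weakley} over $\{1,2\}$, and Huang \cite{Huang} pursued it over other alphabets (see \cite{CH} for an error in that paper). Our words $w_t$ form the tree $T$ of \cite{CH}. The computation of their mean length by complementation, their balance over even alphabets, and the idea of bounding the complexity from above through their minimal length all come from \cite{CH}. The count of runs in our general upper bound is similar to \cite[Lemma 2.2]{MWW}.

We do not revisit the dichotomy of \cite{CH} about the Oldenburger-Kolakoski sequence itself, and the predicted upper bound remains open when $a+b$ is odd.

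\subsubsection*{Outline of the paper}

Section \ref{prelim} contains the definitions and the statements. Section \ref{factors} proves Theorem \ref{language}. Section \ref{special} reduces the complexity to the lengths of the words $w_t$, and Section \ref{bounds} deduces Theorems \ref{lower} and \ref{upper}. Section \ref{odd}, on which nothing else depends, proves Theorem \ref{false}.

\section{Preliminaries}\label{prelim}

\subsection{Combinatorics on words}

Fix integers $1\le a<b$ and let $\A=\{a,b\}$. This alphabet is \textit{even} or \textit{odd} when both letters are, and \textit{mixed} otherwise. We set
$$\mu:=\frac{a+b}{2},\qquad \delta:=\frac{b-a}{2},\qquad \chi(\lambda):=1+\frac{\log 2}{\log\lambda}\quad(\lambda>1),$$
so that $\rho=\chi(\mu)$.

We write $\varepsilon$ for the empty word, $|u|$ for the length of $u$, and $|u|_c$ for its number of letters $c$. The \textit{complement} $\overline u$ is obtained by exchanging $a$ and $b$. The notation $u\preceq v$ means that $u$ is a prefix of $v$, and $u\prec v$ that it is a proper prefix. A \textit{run} is a maximal block of equal letters. The first and last runs of a word are \textit{outer}, and the others are \textit{inner}. Given $c\in\A$ and finitely or infinitely many positive integers $r_1,r_2,\dots$, let
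$$I_c(r_1r_2r_3\dots):=c^{r_1}\,\overline c^{\,r_2}\,c^{r_3}\dots$$

\subsection{Smooth sequences and smooth words}

\begin{definition}
A sequence of the form $x=I_c(y)$ with $y\in\A^{\mathbb N}$ has the \textup{derivative} $\mathcal D(x):=y$. A sequence is \textup{smooth} if $\mathcal D$ can be applied to it any number of times.
\end{definition}

Smooth sequences exist: the words $b,\,I_b(b),\,I_b(I_b(b)),\dots$ are longer and longer prefixes of a sequence $\kappa$, and $\kappa=I_b(\kappa)$.

\begin{definition}
A nonempty word $u=I_c(r_1\dots r_m)$ is \textup{derivable} if its inner runs have length $a$ or $b$ and its outer runs have length at most $b$. Its \textup{derivative} is then
$$\Df(u):=\cut(r_1)\,r_2\dots r_{m-1}\cut(r_m),\qquad\text{where }\cut(r):=\begin{cases}\varepsilon&\text{if }r\le a,\\ b&\text{if }r>a.\end{cases}$$
For $m=1$ this is to be read as $\cut(r_1)$, and we set $\Df(\varepsilon):=\varepsilon$. A word is \textup{smooth} if $\Df$ can be applied to it any number of times. The \textup{complexity} $p(n)$ is the number of smooth words of length $n$.
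\end{definition}

Note that $|\Df(u)|<|u|$ for every nonempty derivable word $u$.

\begin{conjecture}[\cite{Dekking,Sing}]\label{conj}
For every alphabet $\{a,b\}$, $p(n)=\Theta(n^\rho)$.
\end{conjecture}

\subsection{Results}

The first two statements are Theorems 1.30 and 1.31 of \cite{CH}.

\begin{theorem}\label{language}
A word is smooth if and only if it is a factor of some smooth sequence.
\end{theorem}

\begin{theorem}\label{lower}
For every alphabet $\{a,b\}$, $p(n)=\Omega(n^\rho)$.
\end{theorem}

The next one contains Theorem 1.32 of \cite{CH}.

\begin{theorem}\label{upper}
The bound $p(n)=\mathcal O(n^{\chi(\lambda)})$ holds in each of the following cases.

\textup{(i)} $\A$ is arbitrary and $\lambda=\frac12\big(a+\sqrt{a(2b-a)}\big)$, the positive root of $X(X-a)=a\delta$.

\textup{(ii)} $\A$ is even and $\lambda=\mu$. Hence $p(n)=\Theta(n^\rho)$ over even alphabets.

\textup{(iii)} $\A$ is odd, $a\ge3$, and $\lambda$ is the dominant root of $X^3-\mu X^2+\delta^2$.
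\end{theorem}

\begin{remark}
For $a=1$, case \textup{(i)} reads $\lambda=\frac12(1+\sqrt{2b-1})$, which is the value obtained in \cite{CH} for odd alphabets $\{1,b\}$. The general bound of \cite{CH} has the exponent $\chi(\nu)$ with $\nu=\frac{a(2b+1)}{a+b+1}$. Since
$$\frac{\nu(\nu-a)}{a\delta}=\frac{2a(2b+1)}{(a+b+1)^2}=1-\frac{(b-a)^2+2b+1}{(a+b+1)^2}<1,$$
we have $\nu<\lambda$, so the exponent in \textup{(i)} is smaller.
\end{remark}

Finally, the evenness assumption in (ii) cannot be dropped.

\begin{theorem}\label{false}
If $\A$ is odd, then $p(n)=\Omega(n^{\rho'})$ for some $\rho'>\rho$. Thus Conjecture \ref{conj} is false over $\A$.
\end{theorem}

\section{The language of smooth sequences}\label{factors}

\begin{proof}[Proof of Theorem \ref{language}]
Let $u$ be a nonempty factor of a smooth sequence $x$. Its inner runs are runs of $x$. Each outer run lies in a run of $x$, which has length $b$ if the outer run is longer than $a$. So $u$ is derivable and $\Df(u)$ is a factor of $\mathcal D(x)$. By induction on the length, $u$ is smooth.

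Conversely, we prove by induction on $|u|$ that \textit{for every $j\ge0$, a smooth word $u$ occurs after at least $j$ letters in some smooth sequence}. For $u=\varepsilon$, take $\kappa$. Otherwise let $v=\Df(u)$. The induction hypothesis, applied with $j+1$, gives a smooth sequence
$$y=y'\,d\,v\,d'\dots\qquad\text{with }|y'|\ge j\text{ and }d,d'\in\A.$$
The word $u$ is a factor of $I_a(dvd')$ or of $I_b(dvd')$. Indeed, its inner runs are coded by letters of $v$, an outer run longer than $a$ fits in the run coded by the corresponding letter $b$ of $v$, and any other outer run fits in the run coded by $d$ or $d'$. Hence $u$ occurs in one of the smooth sequences $I_a(y)$ and $I_b(y)$, after at least $|y'|\ge j$ runs.
\end{proof}

In particular, factors of smooth words are smooth. Taking $j=1$ shows that every smooth word can be extended by a letter on the left.

\section{Left special smooth words}\label{special}

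A word $u$ is \textit{left special} if $au$ and $bu$ are both smooth. Let $s(n)$ be the number of such words of length $n$. By the last paragraph, prefixes of left special words are left special, and
\begin{equation}\label{difference}
p(n+1)-p(n)=s(n).
\end{equation}

\subsection{A tree of left special words}

\begin{lemma}\label{derive}
A word $u=I_c(r_1\dots r_m)$ with $m\ge2$ is left special if and only if it is derivable, $r_1=a$, and $\Df(u)$ is left special.
\end{lemma}
\begin{proof}
The run lengths of $\overline cu$ are $1,r_1,\dots,r_m$, and those of $cu$ are $r_1+1,r_2,\dots,r_m$. Both words are derivable exactly when $u$ is derivable, $r_1\in\A$ and $r_1<b$. In that case $r_1=a$, so $\Df(\overline cu)=a\Df(u)$ and $\Df(cu)=b\Df(u)$.
\end{proof}

\begin{definition}
For $c\in\A$ and $v\in\A^*$, let $P_c(v):=I_c(ava)$. For $t=t_1\dots t_k\in\A^*$, let
$$P_t:=P_{t_1}\circ\dots\circ P_{t_k}\qquad\text{and}\qquad w_t:=P_t(\varepsilon).$$
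\end{definition}

Thus $w_\varepsilon=\varepsilon$ and $w_{ct}=P_c(w_t)$. Since $P_c$ increases length, $|w_t|\ge|t|$.

\begin{example}
Over $\{1,2\}$ we find $w_1=12$, $w_{11}=12112$ and $w_{12}=12212$.
\end{example}

\begin{lemma}\label{tree}
Every $w_t$ is left special, and $w_t\preceq w_{t'}$ if and only if $t\preceq t'$.
\end{lemma}
\begin{proof}
The empty word is left special and $\Df(P_c(v))=v$, so the first claim follows from Lemma \ref{derive}. The last run of $P_c(v)$ has the least possible length $a$. Comparing first letters and run lengths therefore gives
\begin{equation}\label{monotone}
P_c(v)\preceq P_{c'}(v')\iff c=c'\text{ and }v\preceq v'.
\end{equation}
The second claim is clear if $t$ or $t'$ is empty, and follows in general from \eqref{monotone} by induction.
\end{proof}

The next lemma is needed only for the upper bounds.

\begin{lemma}\label{cover}
Every nonempty left special word $u$ satisfies $w_t\prec u\preceq P_t(z)$ for some $t\in\A^*$ and some $z\in\{a^b,\,b^b,\,a^ab^a,\,b^aa^a\}$.
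\end{lemma}
\begin{proof}
We argue by induction on $|u|$. Write $u=I_c(r_1\dots r_m)$. If $m=1$, take $t=\varepsilon$ and $z=c^b$. If $m\ge2$, then $r_1=a$ and $v:=\Df(u)$ is left special, by Lemma \ref{derive}. If $v=\varepsilon$, take $t=\varepsilon$ and $z=c^a\overline c^{\,a}$.

Otherwise let $v^-$ be $v$ without its last letter. Either $r_m\le a$ and $u=I_c(a\,v\,r_m)$, or $a<r_m\le b$, $v=v^-b$ and $u=I_c(a\,v^-r_m)$. In both cases
$$P_c(v^-)\prec u\preceq P_c(v).$$
By induction, $w_t\preceq v^-$ and $v\preceq P_t(z)$ for some $t$ and $z$. Then \eqref{monotone} gives $w_{ct}\prec u\preceq P_{ct}(z)$.
\end{proof}

\subsection{From lengths to complexity}

Let $\ell_k$ be the minimum of $|w_t|$ over $t\in\A^k$.

\begin{proposition}\label{count}
Let $\lambda>1$ and $K>0$.

\textup{(i)} If, for all large $k$, at least half of the $t\in\A^k$ satisfy $|w_t|\le K\lambda^k$, then $p(n)=\Omega(n^{\chi(\lambda)})$.

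\textup{(ii)} If $\ell_k\ge K\lambda^k$ for all large $k$, then $p(n)=\mathcal O(n^{\chi(\lambda)})$.
\end{proposition}
\begin{proof}
(i) For $n$ large, choose $k$ with $K\lambda^k\le n<K\lambda^{k+1}$. To each $t\in\A^k$ with $|w_t|\le n$, associate the prefix of length $n$ of $w_{ta^n}$. By Lemma \ref{tree} this prefix is left special and begins with $w_t$. Different $t$ give different prefixes, because none of the words $w_t$, $t\in\A^k$, is a prefix of another. Hence
$$s(n)\ge2^{k-1}>\tfrac14(n/K)^{\chi(\lambda)-1},$$
and summing \eqref{difference} concludes.

(ii) By Lemma \ref{cover}, a left special word of length $n\ge1$ is determined by a word $t$ with $|w_t|<n$ and one of four words $z$. The hypothesis forces $|t|\le\log_\lambda n+\mathcal O(1)$. Hence $s(n)=\mathcal O(2^{\log_\lambda n})=\mathcal O(n^{\chi(\lambda)-1})$, and we sum \eqref{difference} again.
\end{proof}

\section{Bounds of the complexity}\label{bounds}

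Define the \textit{excess} of a word $v$ as $e(v):=\delta\,(|v|_b-|v|_a)$. Then $e(\overline v)=-e(v)$, and
\begin{equation}\label{length}
|P_c(v)|=a|v|_a+b|v|_b+2a=\mu|v|+e(v)+2a.
\end{equation}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $M_k$ be the mean of $|w_t|$ over $t\in\A^k$. Changing the first letter of $t$ complements $w_t$, so $e(w_t)$ has mean zero. By \eqref{length}, $M_{k+1}=\mu M_k+2a$. Since $M_0=0$ and $\mu-1\ge a/2$, we get
$$M_k=\frac{2a}{\mu-1}(\mu^k-1)<4\mu^k.$$
By Markov's inequality, at least half of the $t\in\A^k$ satisfy $|w_t|\le8\mu^k$. Proposition \ref{count} (i) applies with $\lambda=\mu$.
\end{proof}

\subsection{Upper bounds}

By Proposition \ref{count} (ii), it is enough to show that $\ell_k=\Omega(\lambda^k)$ in each case of Theorem \ref{upper}.

\subsubsection{Arbitrary alphabets}

\begin{proof}[Proof of Theorem \ref{upper} \textup{(i)}]
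The word $w_{ct}$ has $|w_t|+2$ runs, each of length at least $a$, so $|w_{ct}|_b\ge a|w_t|/2$. By \eqref{length}, for every letter $d$,
$$|w_{dct}|\ge a|w_{ct}|+2\delta|w_{ct}|_b\ge a|w_{ct}|+a\delta|w_t|.$$
Thus $\ell_{k+2}\ge a\ell_{k+1}+a\delta\ell_k$. As $\ell_1,\ell_2>0$ and $\lambda^2=a\lambda+a\delta$, induction gives $\ell_k=\Omega(\lambda^k)$.
\end{proof}

\subsubsection{Even alphabets}

\begin{proof}[Proof of Theorem \ref{upper} \textup{(ii)}]
All runs of $w_t$ have even length, so $w_t=d_1d_1\dots d_jd_j$ for some letters $d_i$. The run lengths of $w_{ct}$ are then $a,d_1,d_1,\dots,d_j,d_j,a$, and each letter occurs $a+d_1+\dots+d_j$ times in it. So all the words $w_t$ have excess zero. By \eqref{length}, $\ell_{k+1}\ge\mu\ell_k$, and $\ell_1>0$.
\end{proof}

\subsubsection{Odd alphabets}

Here the excess does not vanish, but it is known up to sign.

\begin{lemma}\label{excess}
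If $\A$ is odd, then $|e(w_{cdt})|=\delta^2(|w_t|+2)$ for all $c,d\in\A$ and $t\in\A^*$.
\end{lemma}
\begin{proof}
The word $v:=w_{dt}$ consists of $|w_t|+2$ runs of odd length. By induction, all the words $w_t$ thus have even length. In the alternating sum $\Delta:=v_1-v_2+v_3-\cdots$ of the letters of $v$, each run contributes its letter once, and the signs alternate from run to run. Grouping the runs in pairs gives $|\Delta|=\delta(|w_t|+2)$.

As $|v|$ is even, the two outer runs of $w_{cdt}=I_c(ava)$ are made of different letters and cancel in the excess. The inner runs have lengths $v_1,v_2,\dots$, so $|e(w_{cdt})|=\delta|\Delta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} \textup{(iii)}]
The polynomial $X^3-\mu X^2+\delta^2$ is positive at $0$ and on $[\mu,\infty)$. At $\delta+1$ it equals $\delta^2-(a-1)(\delta+1)^2<0$. Its roots are therefore real, and the largest one $\lambda$ lies in $(\delta+1,\mu)$. The other two have sum $\alpha:=\mu-\lambda>0$, so $\lambda$ is the dominant root. Note that $\alpha\lambda^2=\delta^2$.

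Fix $t\in\A^k$ with $k\ge2$, and let $L_j:=|w_{t'}|$, where $t'$ is the suffix of $t$ of length $j$. We have $L_0=0$, $L_1=2a$ and $L_2=2a(\mu+1)$. By \eqref{length} and Lemma \ref{excess},
$$L_{j+1}=\mu L_j+2a\pm\delta^2(L_{j-2}+2)\qquad(2\le j<k).$$
Put $W_j:=L_j-\alpha L_{j-1}-\alpha\lambda L_{j-2}$. Then
$$W_{j+1}-\lambda W_j=L_{j+1}-\mu L_j+\delta^2L_{j-2}\ge-2\delta^2\ge-2\delta(\lambda-1),$$
that is, $W_{j+1}-2\delta\ge\lambda(W_j-2\delta)$. Since $W_2-2\delta=2a(\lambda+1)-2\delta>1$, we obtain $|w_t|=L_k\ge W_k\ge\lambda^{k-2}$.
\end{proof}

\begin{remark}
The bounds of \cite{CH} that assume estimates on letter frequencies also follow from Proposition \ref{count} \textup{(ii)}, by the argument used there. If the proportion of $b$ in long smooth words exceeds $\frac12-\phi$, with $0<\phi<\frac12$, then \eqref{length} gives $\ell_{k+1}\ge(\mu-2\delta\phi)\ell_k$ for large $k$, whence the exponent $\chi(\mu-2\delta\phi)$. If this proportion is $\frac12+\mathcal O((\log|u|)^{-1-\phi})$ in a smooth word $u$, with $\phi>0$, then the exponential growth of $\ell_k$ gives $\ell_{k+1}\ge\mu(1-\mathcal O(k^{-1-\phi}))\ell_k$. The product of the correction factors converges, whence the exponent $\rho$.
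\end{remark}

\section{A consequence over odd alphabets}\label{odd}

By Lemma \ref{excess}, the excess of $w_t$ over an odd alphabet is comparable to its length. Most of the words $w_t$ are then much shorter than the mean $M_k$. To see this, we repeat the proof of Theorem \ref{lower} with square roots of lengths.

\begin{proof}[Proof of Theorem \ref{false}]
Let $Y_t:=|w_t|+2$. Since $b\ge a+2$, we have $2a+2\le2\mu\le2b$, and \eqref{length} gives
$$Y_{ct}\le\mu Y_t+e(w_t)\qquad\text{and}\qquad Y_{ct}\le bY_t.$$
The second inequality, used twice, and Lemma \ref{excess} show that $|e(w_t)|\ge(\delta/b)^2\,Y_t$ whenever $|t|\ge2$. For such a word $t$, let $t^*$ be obtained by changing its first letter, so that $Y_{t^*}=Y_t$ and $e(w_{t^*})=-e(w_t)$. The first inequality gives
$$\left(\sqrt{Y_{ct}}+\sqrt{Y_{ct^*}}\right)^2\le2\mu Y_t+2\sqrt{\mu^2Y_t^2-e(w_t)^2}\le4\lambda Y_t,\qquad\text{where }\lambda:=\frac{\mu+\sqrt{\mu^2-(\delta/b)^4}}{2}.$$
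Observe that $1\le\mu/2<\lambda<\mu$.

Let $Q_k$ be the mean of $\sqrt{Y_t}$ over $t\in\A^k$. Taking square roots and averaging yields $Q_{k+1}\le\sqrt\lambda\,Q_k$ for $k\ge2$. By Markov's inequality, at least half of the $t\in\A^k$ satisfy $|w_t|\le4Q_k^2\le4Q_2^2\lambda^{k-2}$. Proposition \ref{count} (i) now gives $p(n)=\Omega(n^{\chi(\lambda)})$, and $\chi(\lambda)>\chi(\mu)=\rho$.
\end{proof}

\end{document}
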